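# Width and Height of the Response of the Square Lattice Ising System to a Field Pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of the square lattice Ising model with Glauber dynamics to a field pulse of duration $\delta t$ is studied by rigorous methods. The ratio $R_p$ of the response half-width to $\delta t$ has been reported to diverge at $T_c$ with the exponent $\nu z$. We prove that it does not diverge: for weak pulses it is bounded uniformly in temperature and in $\delta t$. We also determine the pulse susceptibility up to constant factors, $\chi_p\asymp\ell^{7/4}$. Here $\ell$ is the smaller of the correlation length and the size of the block whose magnetisation has half-life $\delta t$. The peak of $\chi_p$ lies within $C/\ell(T_c)$ of $T_c$, and its rounding is of this order up to a logarithm. For pulses of fixed height $R_p$ is again bounded, and the shift of the peak is exponentially small in $\delta t$.

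## I. INTRODUCTION

Ising systems in time dependent fields have been studied mainly through simulation, mean field theory and scaling arguments [1,2]. Acharyya, Bhattacharjee and Chakrabarti [1] applied a pulse of height $h_p$ and duration $\delta t$ to a system in equilibrium. From the height $m_p$ and half-width $\Delta t$ of the response they formed $\chi_p=m_p/h_p$ and $R_p=\Delta t/\delta t$. They described their square lattice data by

$$R_p\sim|T-T_c|^{-\nu z},\qquad T_c^e-T_c\sim(\delta t)^{-1/\nu z},\tag{1.1}$$

with $\nu z\cong2$, where $T_c^e$ is the position of the peak of $\chi_p$. In mean field theory they obtained $\chi_p(T_c)\sim\delta t$.

The first relation in (1.1) identifies $\Delta t$ with the longest relaxation time, as is appropriate for a single exponential. The dynamic scaling hypothesis [3] suggests instead a critical step response growing as $t^{\gamma/\nu z}$, which involves a broad range of times. The rigorous results known to us concern the slowest relaxation. They are the inequalities $\nu z\ge\gamma$ [4] and $z\ge2$ [5], and a polynomial upper bound on the critical relaxation time [6]. They do not say how the response is shared among time scales, and so determine neither its width nor its height.

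Here we treat both quantities without any scaling assumption. We find that the first relation in (1.1) is false, and that after a weak pulse the response falls at least as a power of $t/\delta t$, even at $T_c$. We prove the finite time scaling law for the height, and the upper bound in the second relation for weak pulses. At fixed $h_p$ the second relation fails for long pulses.

Section II defines the model and lists the known results used. Section III states and proves the new results, and Section IV summarises them.

## II. THE MODEL AND METHOD

### A. Dynamics and response

We take spins $s_x=\pm1$ on $\mathbb Z^2$ with

$$H=-\sum_{\langle xy\rangle}s_xs_y-h(t)\sum_xs_x,$$

where $h(t)=h_p>0$ for $0<t<\delta t$ and $h(t)=0$ otherwise. Each site is updated at rate one and set to $+1$ with probability

$$p_x=\tfrac12\Big[1+\tanh\beta\Big(\sum_{y\sim x}s_y+h\Big)\Big],\qquad\beta=1/T .$$

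This is the random updating version of the dynamics of Ref. [1].

The system starts in the zero field state $\langle\cdot\rangle$, which below $T_c$ is the plus phase, with magnetisation $m_0(T)$. The response $m(t)$ is the excess over $m_0$. Its maximum is $m_p$, and $\Delta t$ is the time during which $m(t)\ge m_p/2$.

Throughout, $\delta t\ge1$, and $T$ lies in a compact interval $I\subset(0,\infty)$ around $T_c$. Positive constants $c,C$ depend only on $I$ unless stated otherwise, and $\asymp$ denotes equality up to such constants. We use the following notation.

- $B_r=\{x:|x|\le r\}$ in the maximum norm. A function "on $B_r$" depends only on the spins there.
- $f_x$ is the translate of $f$ by $x$, and $\langle f;g\rangle$ is the covariance.
- $\langle\cdot\rangle_r^\eta$ is the zero field state in $B_r$ with boundary spins $\eta$.
- $E_r$ is the conditional expectation given the spins outside $B_r$.
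- $\nabla_xf$ is the value of $f$ at $s_x=+1$ minus its value at $s_x=-1$.

The zero field semigroup $P_t$ is self-adjoint and preserves increasing functions [7]. Its Dirichlet form is

$$D(f,g)=\sum_x\langle w_x\nabla_xf\,\nabla_xg\rangle,\qquad w_x=p_x(1-p_x)\in[c,\tfrac14].$$

For $f$ on $B_r$ we put

$$\mathcal D(f)=\sum_xD(f,f_x)=\Big\langle w_0\Big(\sum_x\nabla_0f_x\Big)^2\Big\rangle\le|B_r|\,D(f,f).\tag{2.1}$$

For local functions define

$$[f,g]_t=\sum_x\langle f\,(1-P_t)g_x\rangle=\int_0^t\sum_xD(f,P_ug_x)\,du .\tag{2.2}$$

The sum converges because $\sum_x\sup|\nabla_xP_ug|$ grows at most exponentially in $u$ [7]. The integral form shows that **$[f,g]_t\ge0$ when $f$ and $g$ are increasing**.

The quantity $\|f\|_t^2=[f,f]_t$ is the large box limit of $|\Lambda|^{-1}\langle F(1-P_t)F\rangle$, with $F=\sum_{x\in\Lambda}f_x$. By the spectral theorem $\|\cdot\|_t$ is a seminorm, its square is increasing and concave in $t$, and

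$$\|f\|_t^2\le t\,\mathcal D(f),\qquad\|f\|_t^2\le\sum_x|\langle f;f_x\rangle| .\tag{2.3}$$

Let $\chi(t)=\|s_0\|_t^2$. Then $c\le\chi(t)\le t$ for $t\ge1$, the lower bound coming from the term $x=0$ of (2.2).

Since $\partial p_x/\partial h=2\beta w_x$, Duhamel's formula gives, to first order in $h_p$,

$$m(t)=\beta h_p\,[\chi(t)-\chi(t-\delta t)],\qquad\chi_p=\beta\chi(\delta t),\tag{2.4}$$

with $\chi=0$ at negative times. By a *weak pulse* we mean this limit $h_p\to0$.

### B. Equilibrium results used

Put $\xi=\kappa/|T-T_c|$, with $\kappa$ a small constant. Besides the FKG and Griffiths inequalities we need the following.

**(E1)** For $r,|x|\le\xi$,

$$\langle s_0\rangle_r^+\asymp(1+r)^{-1/8},\qquad\langle s_0s_x\rangle\asymp\langle s_0;s_x\rangle\asymp(1+|x|)^{-1/4}.$$

These are the critical estimates [8], which remain valid below the correlation length [9]. For $T<T_c$, subtracting $m_0^2$ is harmless because $\kappa$ is small.

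**(E2)** $\sum_x\langle s_0;s_x\rangle\le C\xi^{7/4}$ [10]. Hence $\chi(t)\le C\xi^{7/4}$ for all $t$.

**(E3)** There is $\alpha>0$ such that, for $g\ge0$ on $B_r$ and $2\le2r\le R\le\xi$,

$$E_Rg\asymp\langle g\rangle,\qquad|E_Rg-\langle g\rangle|\le C(r/R)^\alpha\langle g\rangle .$$

Indeed, the wired random cluster model crosses the annulus with probability $\pi\le\min\{1-c,\,C(r/R)^\alpha\}$ [8,9]. The partition function of the annulus is log-supermodular in the inner and outer spins [11]. It therefore factorises into inner and outer parts, up to a factor between $1$ and $Z^{++}Z^{--}/(Z^{+-}Z^{-+})=(1-\pi)^{-2}$.

**(E4)** $\langle s_{x_1}\cdots s_{x_{2k}}\rangle$ is at most the sum over pairings of the products of two point functions [12].

**(E5)** Consider a positively associated bond percolation with the symmetries of $\mathbb Z^2$. If it crosses a $2r\times8r$ rectangle the short way with probability at least $c$, then it crosses it the long way with probability at least $c'>0$, depending only on $c$ [13].

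**(E6)** On an $n\times n$ torus with $n|T-T_c|$ bounded, the variance of the energy is at most $Cn^2\ln n$ [14].

## III. RESULTS

Let $M_r=\sum_{x\in B_r}s_x$. Call $B_r$ *slow at time $t$* if

$$\langle M_r;P_tM_r\rangle\ge\tfrac12\langle M_r;M_r\rangle .$$

Let $\ell(T,t)$ be the minimum of $\xi$ and the smallest $r\ge1$ for which $B_r$ is slow.

**Theorem 1 (width).** There is $a>0$ such that, for weak pulses, all $T\in I$ and all $t\ge\delta t\ge1$,

$$m(t)\le2\,(\delta t/t)^a\,m_p .\tag{3.1}$$

In particular $R_p\le4^{1/a}$, also at $T=T_c$.

**Theorem 2 (height).** For weak pulses, all $T\in I$ and all $\delta t\ge1$,

$$\chi_p\asymp\ell(T,\delta t)^{7/4}.\tag{3.2}$$

With $\ell_c=\ell(T_c,\delta t)$ and $\lambda=1+\ln\delta t$,

$$c\min(\ell_c,\xi/\lambda)^{7/4}\le\chi_p\le C\min(\lambda\ell_c,\xi)^{7/4},\tag{3.3}$$

and $\chi_p\asymp\ell_c^{7/4}$ when $|T-T_c|\le c/(\lambda\ell_c)$. Finally, for every maximiser $T_c^e$ of $\chi_p$ in $I$ and some constant $a'>0$,

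$$|T_c^e-T_c|\le C/\ell_c,\qquad c\,(\delta t)^{a'}\le\ell_c\le C(\delta t)^{4(1-a)/7}.\tag{3.4}$$

**Theorem 3 (fixed height).** Fix $h_p>0$ and let constants depend on it. Then $R_p\le1+C/\delta t$ on $I$. On a sufficiently small fixed interval around $T_c$, every maximiser of $\chi_p$ satisfies $|T_c^e-T_c|\le Ce^{-c\,\delta t}$.

If the half-life of $M_r$ at $T_c$ grows as $r^z$, Theorem 2 gives $\chi_p(T_c)\asymp(\delta t)^{7/(4z)}$ and $|T_c^e-T_c|\le C(\delta t)^{-1/z}$. The proofs do not assume that $z$ exists.

The plan is to replace the spin by a slowly varying local observable that reacts at least as strongly to distant boundary spins. Subsections A and B show that any such observable bounds $\chi(t)$. Subsection C constructs one, and Subsection D shows that it can be made slower by any prescribed factor.

### A. Comparison of local observables

For $f,g$ on $B_R$, write $f\preceq_Rg$ if $E_R(g-f)$ is an increasing function of the boundary spins.

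**Lemma 1.** Let $f,g$ be functions on $B_r$, $r\ge1$, with $f$ increasing. Put $\Omega(f)=\langle f\rangle^+_{4r}-\langle f\rangle^-_{4r}$. Then

$$\Omega(f)\,s_0\preceq_RCr^{-1/8}f\qquad\text{if }8r\le\min(R,\xi),\tag{3.5}$$

$$\pm g\preceq_RCr^{1/8}\langle|g|\rangle\,s_0\qquad\text{if }24r\le\min(R,\xi).\tag{3.6}$$

*Proof.* We use the two replica disagreement percolation of Ref. [15]. Crossing estimates for it at $T_c$ appear in Ref. [16]. We derive the one needed here for all $8r\le\xi$.

Take independent samples $s,s'$ of the same state, and put $d_x=(s_x-s'_x)/2$. Open each bond with $d_x=d_y\ne0$ independently with probability $1-e^{-4\beta}$. Given $s+s'$, the nonzero $d_x$ form a zero field Ising model at inverse temperature $2\beta$, and the open bonds are its random cluster representation. So, given $s+s'$ and the bonds, the clusters carry independent fair signs.

Call an open bond positive if $d=+1$ on it. The positive bonds increase with $s$, with $-s'$ and with the independent bond variables. They are therefore positively associated.

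*Circuits.* Work first in the plane. Let $F=r^{1/8}E_rs_0$, and let $G$ be its translate by $(6r,0)$. By (E1) both are bounded, and

$$\tfrac12\,\mathbb E\big[(F(s)-F(s'))(G(s)-G(s'))\big]=\langle F;G\rangle=r^{1/4}\langle s_0;s_{(6r,0)}\rangle\ge c .$$

Suppose no cluster meeting $B_{r+1}$ reaches $|x|=4r$. Reversing all these clusters changes the sign of the first factor and leaves the second unchanged, so this event contributes zero. Hence an open path from $B_{r+1}$ to $|x|=4r$ has probability at least $c$. By replica symmetry, a positive one has at least half that probability.

Such a path crosses $[2r,4r]\times[-4r,4r]$, or one of its rotations, the short way. By (E5) and positive association, all four rectangles are crossed the long way with probability at least $c$. This produces a positive circuit around $B_r$ in the annulus $2r\le|x|\le4r$. By (E3), the same bound holds for two samples of $\langle\cdot\rangle_R^\eta$, for every $\eta$ and every $R\ge8r$.

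*Boundary influence.* Raising one boundary spin multiplies the Gibbs weight by $e^{2\beta s_y}$, where $y$ is its neighbour in $B_R$. The resulting change in $E_Rg$ is a positive factor, independent of $g$, times

$$\langle s_y;g\rangle_R^\eta=\mathbb E\big[d_y\,(g(s)-g(s'))\big].$$

Reversing the cluster of $y$ when it misses $B_r$ gives

$$|\langle s_y;g\rangle_R^\eta|\le2\sup|g|\;\mathbb P(y\leftrightarrow B_r).\tag{3.7}$$

For increasing $f$, the conditional mean of $d_y(f(s)-f(s'))$ given $s+s'$ and the bonds is nonnegative. For a lower bound we may thus restrict to the event $\mathcal A$ that $y$ is connected to an open circuit around $B_r$ in the annulus.

On $\mathcal A$, condition on the outermost such circuit and on everything on and outside it. Inside it the replicas have boundary values $d_y$ and $-d_y$. By monotonicity in the domain, the conditional mean is then at least $\Omega(f)$.

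A positive path from $y$ to $B_r$, together with a positive circuit, implies $\mathcal A$. Positive association therefore gives

$$\langle s_y;f\rangle_R^\eta\ge c\,\Omega(f)\,\mathbb P(y\leftrightarrow B_r).$$

Combining this with (3.7),

$$\pm\Omega(f)\,g\preceq_RC\sup|g|\;f .\tag{3.8}$$

For (3.5), take $g=E_{r-1}s_0$ and use (E1). For (3.6), apply (3.8) at radius $3r$ to the pair $s_0$ and $E_{2r}g$, noting that $\sup|E_{2r}g|\le C\langle|g|\rangle$ by (E3). ∎

### B. A variational bound

**Lemma 2.** If $f$ is a function on $B_R$, $1\le R\le\xi$, and $s_0\preceq_Rf$, then for all $t$,

$$\chi(t)\le2t\,\mathcal D(f)+CR^2\langle f^2\rangle+CR^{7/4}.\tag{3.9}$$

*Proof.* Both $s_0$ and $E_R(f-s_0)$ are increasing, so their cross term in (2.2) is nonnegative. Hence

$$\|s_0\|_t\le\|s_0+E_R(f-s_0)\|_t\le\|f\|_t+\|f-E_Rf\|_t+\|s_0-E_Rs_0\|_t .$$

The first term on the right is bounded by (2.3).

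If $u$ is a function on $B_{k+1}$ with $E_ku=0$, then $\langle uu_x\rangle=0$ for $|x|>2k+1$. By (2.3),

$$\|u\|_t\le(4k+3)\langle u^2\rangle^{1/2}.$$

This bounds the second term.

For the third, telescope $s_0-E_Rs_0$ through the radii $0,1,2,4,\dots,R$. By (E1) and the last inequality, the piece ending at radius $k$ has seminorm at most $C(1+k)^{7/8}$. These sum to at most $CR^{7/8}$. ∎

### C. The pulse susceptibility

We first need a quantitative FKG inequality. Bounds of this kind for product measures are given in Ref. [17]. The Gaussian observations in the proof are those of stochastic localisation [18].

**Lemma 3.** Let $F,G$ be increasing local functions bounded by one, and let $2\le2r\le\xi$. Then

$$\langle F;G\rangle\ge c\,\theta^3,\qquad\theta=r^{-7/4}\sum_{x\in B_r}\langle F;s_x\rangle\langle G;s_x\rangle .$$

*Proof.* Subtract the means, so that $|F|,|G|\le2$. For two replicas put $Q=\sum_{x\in B_r}s_xs'_x$. By (E4), the Cauchy–Schwarz inequality over pairings, and (E1),

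$$\mathbb EQ^{2k}\le[(2k-1)!!]^2\Big(\sum_{x,y\in B_r}\langle s_xs_y\rangle^2\Big)^k\le(2k)!\,(Cr^{7/2})^k .$$

In particular $\theta=r^{-7/4}\mathbb E[F(s)G(s')Q]\le C$. For $\sigma=\varepsilon r^{-7/4}$ with $\varepsilon$ small, the same bound gives

$$\mathbb E|\sigma Q|\le C\varepsilon,\qquad\mathbb E|e^{\sigma Q}-1-\sigma Q|\le2\,\mathbb E(\cosh\sigma Q-1)\le C\varepsilon^2.\tag{3.10}$$

Observe $y_x=\sqrt\sigma\,s_x+n_x$ for $x\in B_r$, where the $n_x$ are independent standard Gaussians. Given $y$, the spins form a ferromagnet in the additional fields $\sqrt\sigma\,y_x$. The FKG inequality for this state gives

$$\langle F;G\rangle\ge\mathbb E\big[\mathbb E(F|y)\,\mathbb E(G|y)\big]=\mathbb E_0[Z_FZ_G/Z].$$

Here $\mathbb E_0$ averages over standard Gaussian $y$, and

$$Z_F=\Big\langle F\prod_{x\in B_r}e^{\sqrt\sigma y_xs_x-\sigma/2}\Big\rangle,\qquad Z=Z_1 .$$

By Gaussian integration and (3.10),

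$$\mathbb E_0[Z_FZ_G]=\mathbb E[F(s)G(s')e^{\sigma Q}]=\varepsilon\theta+O(\varepsilon^2).$$

In the same way $Z_F$, $Z_G$ and $Z-1$ have $L^2$ norms at most $C\sqrt\varepsilon$. Each is the image of the corresponding function at $2\sigma$ under the Ornstein–Uhlenbeck operator with correlation $2^{-1/2}$. That operator is a contraction from $L^2$ to $L^3$ [19], so the $L^3$ norms are also at most $C\sqrt\varepsilon$.

We have $|Z_F|,|Z_G|\le2Z$. Treating $Z\ge\frac12$ and $Z<\frac12$ separately,

$$|Z_FZ_G(Z^{-1}-1)|\le2|Z_FZ_G(Z-1)|+8|Z-1|^3 .$$

Hölder's inequality now gives $\langle F;G\rangle\ge\varepsilon\theta-C\varepsilon^{3/2}$. Choose $\varepsilon=c\,\theta^2$. ∎

**Lemma 4.** There is an integer $K$ with the following property. If $B_r$ is slow at time $t$ and $\rho=Kr\le\xi/8$, then there is an increasing $f$ on $B_\rho$ with

$$|f|\le C\rho^{-1/8},\qquad\mathcal D(f)\le C\rho^{7/4}/t,\qquad s_0\preceq_Rf\ \text{ for all }R\ge8\rho .\tag{3.11}$$

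*Proof.* Put $X=r^{-15/8}M_r$. Slowness and (E1) give $\mathrm{Var}(P_{t/2}X)\ge c$, and (E4) gives $\langle X^4\rangle\le C$. Let $\phi=\max(-A,\min(X,A))$, so that $\langle(X-\phi)^2\rangle\le C/A^2$. For a large constant $A$ we then have $\langle\phi;P_t\phi\rangle\ge2c_0$, with $c_0>0$ a constant.

Let $\tilde P_t$ be the heat bath dynamics of the marginal of $\langle\cdot\rangle$ on $B_\rho$. It preserves increasing functions, since the marginal is log-supermodular [11]. Its rates in $B_{\rho-1}$ are the original ones. Its Dirichlet form dominates $D$, because conditioning on fewer spins increases the mean conditional variance.

Start the two dynamics from the same equilibrium sample. Using common updates in $B_{\rho-1}$, we can keep both between two stationary processes $s^\pm$ on that box with plus and minus boundary spins. By (E1), at every time,

$$\mathbb E[X(s^+)-X(s^-)]\le CK^{-1/8}.\tag{3.12}$$

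The two autocorrelations of $\phi$ thus differ by at most $CAK^{-1/8}$. Fix $K$ large. The increasing function $F=\tilde P_t\phi$ on $B_\rho$ then satisfies

$$|F|\le A,\qquad\langle F;\phi\rangle\ge c_0,\qquad D(F,F)\le C/t,\tag{3.13}$$

the last bound following from the spectral theorem. The rest of the proof uses only (3.13).

Since $X-\phi$ is increasing, $\langle F;X\rangle\ge c_0$. Let $G$ be the translate of $E_\rho s_0/\langle s_0\rangle_\rho^+$ by $(6\rho,0)$. It is increasing, bounded by one, and depends only on spins outside $B_{4\rho}$. By (E1), $\langle G;s_x\rangle\ge c\rho^{-1/8}$ for $x\in B_r$.

Lemma 3 therefore applies to $F/A$ and $G$ with $\theta\ge c$. It gives

$$c\le\langle F;G\rangle=\langle E_{4\rho}F;G\rangle\le\langle F\rangle^+_{4\rho}-\langle F\rangle^-_{4\rho}.$$

By (3.5) and (2.1), $f=C\rho^{-1/8}F$ satisfies (3.11). ∎

*Proof of (3.2).* If $B_r$ is not slow and $2r\le\xi$, the nonnegativity of each term in (2.2) gives

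$$|B_r|\,\chi(t)\ge\langle M_r(1-P_t)M_r\rangle\ge\tfrac12\mathrm{Var}\,M_r\ge cr^{15/4}.$$

Since $\chi(t)\le t$, this shows that $\ell$ is finite. Taking $r=\lfloor\ell/2\rfloor$ gives $\chi(t)\ge c\ell^{7/4}$. If $\ell<2$, use $\chi(t)\ge c$ instead.

For the upper bound, (E2) suffices if $8K\ell>\xi$. Otherwise $B_\ell$ is slow, and Lemmas 4 and 2 with $R=8K\ell$ give $\chi(t)\le C\ell^{7/4}$. ∎

### D. The width ratio

We now lower $\mathcal D(f)$ by subtracting local corrections, as in variational formulas for transport coefficients [20]. Each correction cancels the gradient of $\sum_xf_x$ on average but reacts only weakly to distant spins. Averaging over well separated scales removes the fluctuations in this cancellation.

**Lemma 5.** For each $\varepsilon>0$ there is an integer $L\ge8$ with the following property. If $f$ is as in Lemma 4 and $R=L\rho\le\xi$, then there is a function $g$ on $B_R$ with

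$$|g|\le C\rho^{-1/8},\qquad\mathcal D(g)\le\varepsilon\,\mathcal D(f),\qquad s_0\preceq_Rg .$$

*Proof.* Every radius below is at most a constant, depending only on $\varepsilon$, times $\rho$. We take $R$ to be 24 times the largest of them.

*One scale.* By (3.6) and (E1), the oscillation of $E_kf$ is at most $Ck^{-1/8}$ for $24\rho\le k\le\xi$. Conditioning outside two boxes of radius $\lfloor|x|/3\rfloor$, and using the bound on $|f|$ for small $|x|$, we get

$$\langle f;f_x\rangle\le C(\rho+|x|)^{-1/4}\qquad(|x|\le\xi).$$

For $n\ge\rho$, the function

$$Y=n^{-15/8}\sum_{x\in B_n}(f_x-\langle f\rangle)$$

on $B_{2n}$ therefore has $\langle Y^2\rangle\le C$. For an integer $N$ put

$$U=\exp\Big(\sum_{v\in\{1,\dots,N\}^2}\tanh Y_{7nv}\Big).$$

This is a function on $B_{9Nn}$. We regard it as a smooth function of the variables $f_x$.

Condition on the spins outside the box of radius $4n$ centred at $7nv$. This fixes all the other factors of $U$. By (E3) and Chebyshev's inequality, the conditional mean of $\mathrm{sech}^2Y_{7nv}$ is at least $c$. Hence $\langle U\,\mathrm{sech}^2Y_{7nv}\rangle\ge c\langle U\rangle$, with $c$ independent of $N$, and

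$$S:=\Big\langle\sum_x\frac{\partial U}{\partial f_x}\Big\rangle\ge cN^2n^{1/8}\langle U\rangle .$$

Put $q=U/S$. By (3.6), $q\preceq_RCN^{-15/8}s_0$. We fix $N$, independently of $n$ and $\varepsilon$, so that

$$q\preceq_R\tfrac12s_0 .\tag{3.14}$$

Now $0\le q\le Cn^{-1/8}$, and $q$ involves $O(n^2)$ of the variables $f_x$. Its first derivatives are $O(n^{-2})$ and its second derivatives are $O(n^{-2-15/8})$. So the function $W=\sum_z\partial q_z/\partial f_0$, which is a function on $B_{17Nn}$, satisfies

$$\langle W\rangle=1,\qquad0\le W\le C,\qquad|\partial W/\partial f_y|\le Cn^{-15/8}.\tag{3.15}$$

The first equality follows from translation invariance and the definition of $S$.

*Many scales.* Fix an integer $J$ and choose

$$\rho=n_0<k_1<n_1<\dots<k_J<n_J$$

recursively. Take $k_j$ so large that the relative error in (E3), between the radii $18Nn_{j-1}$ and $k_j$, is at most $1/J$. Then take $n_j$ so large that

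$$C\,(k_j/\rho)^2(n_j/\rho)^{-15/8}\le1/J .\tag{3.16}$$

The ratios of these radii to $\rho$ depend only on $J$. Let $q^j,W^j$ be the functions built at scale $n_j$, and set

$$g=2\Big(f-\frac1J\sum_{j=1}^Jq^j\Big).$$

Then $|g|\le C\rho^{-1/8}$, and $s_0\preceq_Rg$ by (3.11) and (3.14).

It remains to bound $\mathcal D(g)$. Flipping $s_0$ changes only the $f_x$ with $x\in B_\rho$. Integrating along the segment between the two values of these variables gives

$$\sum_z\nabla_0g_z=2\sum_{x\in B_\rho}\nabla_0f_x\;\frac1J\sum_j(1-\bar W^j_x),\tag{3.17}$$

where $\bar W_x^j$ is the average of $W^j_x$ on the segment.

Let $\hat W^j_x$ be the value of $W_x^j$ when all spins in $B_{k_j}$ are set to $+1$. This operation changes $O(k_j^2)$ variables, each by $O(\rho^{-1/8})$. By (3.15) and (3.16), both $W^j_x$ and $\bar W^j_x$ are within $1/J$ of $\hat W^j_x$. In particular $|\langle1-\hat W_x^j\rangle|\le1/J$.

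Introduce the weights

$$\omega(x)=w_0\,\nabla_0f_x\sum_y\nabla_0f_y .$$

They are nonnegative functions on $B_{2\rho}$, and $\sum_x\langle\omega(x)\rangle=\mathcal D(f)$. Applying the Cauchy–Schwarz inequality to (3.17),

$$\mathcal D(g)\le\frac8{J^2}\sum_x\sum_{i,j}\big\langle\omega(x)(1-\hat W^i_x)(1-\hat W^j_x)\big\rangle+\frac8{J^2}\mathcal D(f).$$

Each term with $i=j$ is at most $C\langle\omega(x)\rangle$.

For $i<j$, the product $\psi=\omega(x)(1-\hat W^i_x)$ is a function on $B_{18Nn_{j-1}}$, while $\hat W^j_x$ depends only on spins outside $B_{k_j}$. The choice of $k_j$ gives $|E_{k_j}\psi-\langle\psi\rangle|\le\langle|\psi|\rangle/J$. Each such term is therefore at most $C\langle\omega(x)\rangle/J$.

Altogether $\mathcal D(g)\le(C/J)\,\mathcal D(f)$, and we take $J\ge C/\varepsilon$. ∎

*Proof of Theorem 1.* Let $t\ge1$ and $\ell=\ell(T,t)$. If $LK\ell\le\xi$, insert the function $g$ of Lemma 5 into (3.9) at time $ut$. Since $\ell^{7/4}\le C\chi(t)$, this gives

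$$\chi(ut)\le(C_1\varepsilon u+C_\varepsilon)\,\chi(t)\qquad(u\ge1),$$

with $C_1$ independent of $\varepsilon$. If $LK\ell>\xi$, the same inequality follows from (E2).

Choose $\varepsilon=1/(4C_1)$ and then $u=\max(2,4C_\varepsilon)$. We obtain

$$\frac{\chi(ut)}{ut}\le\frac12\,\frac{\chi(t)}t\qquad\text{for all }t\ge1,\ T\in I.\tag{3.18}$$

By concavity $\chi(t)/t$ is nonincreasing. Iterating (3.18), with $a=\ln2/\ln u$,

$$\frac{\chi(t)}t\le2\Big(\frac{\delta t}t\Big)^a\frac{\chi(\delta t)}{\delta t}\qquad(t\ge\delta t).\tag{3.19}$$

Concavity also gives $\chi(t)-\chi(t-\delta t)\le\delta t\,\chi(t)/t$. Together with (2.4), this proves (3.1). ∎

### E. Rounding and position of the peak

We now complete Theorem 2. Write $t=\delta t$, and write $\chi(T,t)$ to show the temperature. We claim that for a small constant $b$, with $r=\ell(T,t)$,

$$|T-T_c|,\ |T'-T_c|\le\frac b{r\lambda}\quad\Longrightarrow\quad\chi(T',t)\le Cr^{7/4}.\tag{3.20}$$

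Here $r<\xi$, so $B_r$ is slow at temperature $T$. It suffices to show that the function $F$ of (3.13), constructed at $T$, satisfies (3.13) at $T'$ with other constants. The rest of the proof of Lemma 4, followed by Lemma 2, then gives (3.20).

Take a torus of side $n=K'\rho$, where $K'$ is a large constant chosen before $b$. By (E3), at either temperature the torus and plane marginals on $B_\rho$ agree within a factor $1\pm CK'^{-\alpha}$. We may therefore work on the torus. Also $\ln n\le C\lambda$, because $r^{7/4}\le C\chi(T,t)\le Ct$.

Let $\varrho$ be the density of the torus state at $T'$ relative to that at $T$. Taylor's formula for the logarithm of the partition function, with (E6), gives for $2\le p\le2\lambda$

$$\langle\varrho^p\rangle\le\exp\big[Cp^2(\beta'-\beta)^2n^2\ln n\big]\le\exp(Cb^2p^2/\lambda).$$

With $p=2$ we get $\langle(\varrho-1)^2\rangle\le Cb^2$. For small $b$, the covariance $\langle F;\phi\rangle$ thus stays above $c_0/2$.

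Next take $p=2\lambda$ and $\Gamma=\sum_x(\nabla_xF)^2\le Cn^2$. Hölder's inequality gives

$$\langle\varrho\,\Gamma\rangle\le C\langle\Gamma\rangle^{1-1/p}(Cn^2)^{1/p}\le\frac Ct\,(n^2t)^{1/(2\lambda)}\le\frac Ct .$$

This is the required bound on $D(F,F)$ at $T'$, so (3.20) holds.

*Upper bound in (3.3).* Apply (3.20) starting from $T_c$. It gives $\chi\le C\ell_c^{7/4}$ within $b/(\lambda\ell_c)$ of $T_c$. Outside that window $\xi\le C\lambda\ell_c$. In both cases (E2) completes the bound.

*Lower bound in (3.3).* If $\ell(T,t)\le c\,\xi/\lambda$, then (3.20) with $T'=T_c$, together with (3.2), gives $\ell_c\le C\ell(T,t)$. Thus always $\ell(T,t)\ge c\min(\ell_c,\xi/\lambda)$. These two arguments also give $\chi_p\asymp\ell_c^{7/4}$ inside the window.

*Proof of (3.4).* The first bound follows from

$$c\,\ell_c^{7/4}\le\chi_p(T_c)\le\chi_p(T_c^e)\le C|T_c^e-T_c|^{-7/4}.$$

The upper bound on $\ell_c$ follows from (3.2) and (3.19), which gives $\chi(t)\le Ct^{1-a}$.

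For the lower bound, (3.12) shows that $\phi$ has autocorrelation at least $c_0$ at time $t$ in the process $s^+$ as well, $K$ being large. The relaxation time of the box $B_{K\ell_c-1}$ with plus boundary is therefore at least $ct$. At $T_c$ this relaxation time is at most a fixed power of the side [6], so $\ell_c\ge ct^{a'}$. ∎

### F. Pulses of fixed height

*Proof of Theorem 3.* Couple the perturbed and unperturbed systems monotonically. The last update of the origin before time one makes them differ with probability at least $c(h_p)$. Hence $m_p\ge c(h_p)$.

Let $m_+(u)$ be the zero field magnetisation at time $u$, starting from all spins up. By monotonicity,

$$m(\delta t+u)\le m_+(u)-m_0(T).$$

The right side is continuous in $T$ and decreases to zero as $u\to\infty$ [7]. By Dini's theorem it does so uniformly on $I$. Thus $\Delta t\le\delta t+C$.

For the peak, let $M(T)$ be the equilibrium magnetisation in the field $h_p$. Run two coupled copies in this field, from all spins up and all spins down, and let $\zeta(t)$ be the probability that they differ at the origin.

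In a nonzero field, boundary influence decays exponentially and $M$ is analytic [21]. For monotone dynamics the first property implies exponential decay of $\zeta$ [22]. The decay is uniform for $T$ near $T_c$ by Holley's argument [23]. Namely, the inequality $\zeta(2t)\le Ct^2\zeta(t)^2+Ce^{-t}$ can be iterated from a single large time, at which $\zeta$ is continuous in $T$.

By monotonicity the magnetisation never exceeds $M(T)$, and at time $\delta t$ it is at least $M(T)-2\zeta(\delta t)$. Therefore

$$m_p=M(T)-m_0(T)+O(e^{-c\,\delta t}).$$

Above $T_c$ we have $m_0=0$, and Griffiths' inequality gives $dM/d\beta\ge h_p(1-M^2)>0$. Below $T_c$, $m_0\asymp(T_c-T)^{1/8}$ while $M$ is Lipschitz. On both sides, sufficiently near $T_c$,

$$M(T)-m_0(T)\le M(T_c)-c|T-T_c| .$$

A maximiser of $m_p$ must therefore lie within $Ce^{-c\,\delta t}$ of $T_c$. ∎

## IV. SUMMARY

For the square lattice Ising model with random updating, the width ratio $R_p$ does not diverge at $T_c$, either for weak pulses or at fixed pulse height. For weak pulses the reason is (3.18): the response per unit time halves whenever time increases by a fixed factor. This also excludes the mean field law $\chi_p(T_c)\sim\delta t$. The correct law is $\chi_p\asymp\ell^{7/4}$, and it fixes the height and rounding of the peak in terms of $\ell_c$, up to logarithms.

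A heuristic estimate suggests why the data of Ref. [1] could resemble a divergence. If $\chi(t)$ were exactly proportional to $t^{7/(4z)}$ with $z\cong2.167$ [24], then (2.4) would give $R_p\cong12$ at $T_c$, compared with about one far from it.

Several questions remain open. For weak pulses we have bounded the shift of the peak from above only, and have not determined its sign. The exponent $a$ is not explicit, although scaling suggests $1-7/(4z)$. We have defined $\ell$ through block half-lives and have not shown that it equals the length defined by the spectral gap. Finally, the constants in Theorem 3 depend on $h_p$, so the crossover between weak and strong pulses is not covered.
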